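\documentclass[11pt,oneside]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ud}{\,{\rm d}}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\Rdz}{{\mathbb R^d_0}}
\newcommand{\tp}{\tilde p}
\newcommand{\tP}{\tilde P}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\indyk}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}

\title[Self-similar solution by reduction of oscillation]{Self-similar solution for Hardy operator\\ by reduction of oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of Bogdan, Jakubowski, Kim and Pilarczyk on the fractional Laplacian with subcritical or critical Hardy potential: the normalized heat kernel has a limit at the origin, and this limit describes solutions of the heat equation for large time. Both come from one observation, that doubling the time reduces the oscillation of a quotient of heat kernels. The large-time theorem, as originally stated in weighted $L^q$ spaces, turns out to be false for $q>2$ and nonzero potential. We prove it in all the other cases and correct it in this one.
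\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results and structure of the paper}
Fix a dimension $d\ge1$ and numbers $0<\alpha<2\wedge d$ and $0\le\delta\le(d-\alpha)/2$. This note concerns the Hardy operator
\begin{equation}\label{e.op}
\Delta^{\alpha/2}+\kappa|x|^{-\alpha},\qquad
\kappa=\frac{2^\alpha\,\Gamma((\delta+\alpha)/2)\,\Gamma((d-\delta)/2)}{\Gamma(\delta/2)\,\Gamma((d-\delta-\alpha)/2)},
\end{equation}
on $\Rd$, with $\kappa=0$ for $\delta=0$. As $\delta$ runs through its range, $\kappa$ increases from $0$ to the critical constant of the Hardy inequality, see Bogdan, Dyda and Kim \cite{BDK}. Write $\tp$ for the heat kernel of \eqref{e.op}, and put
\[
\tP_tf(x):=\int_\Rd\tp(t,x,y)f(y)\ud y,\qquad h(x):=|x|^{-\delta},\qquad H:=1\vee h .
\]

Our first result is the theorem of Bogdan, Jakubowski, Kim and Pilarczyk \cite[Theorem~1.1]{BJKP}, with a rate of convergence added.

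\begin{theorem}\label{t.1}
For all $t>0$ and $x\in\Rd$ the limit $\Psi_t(x):=\lim_{y\to0}\tp(t,x,y)/h(y)$ exists. It is positive, and it is finite for $x\ne0$. There are constants $C,\gamma>0$ such that
\begin{equation}\label{e.rate}
\left|\frac{\tp(t,x,y)}{h(y)\Psi_t(x)}-1\right|\le C\big(t^{-1/\alpha}|y|\big)^\gamma,\qquad x\ne0,\quad 0<|y|\le t^{1/\alpha}.
\end{equation}
\end{theorem}

The function $\Psi$ is a self-similar solution of the heat equation for \eqref{e.op}, see \eqref{e.Psi} below. To measure its distance from other solutions we use the norms of \cite{BJKP},
\[
\|g\|_{q,h}:=\|g/h\|_{L^q(h^2)},\qquad 1\le q\le\infty .
\]
For the initial data we introduce the weights
\[
W_q(y):=h(y)\,(1\vee|y|)^{2\delta(1-1/q)}.
\]
They are nondecreasing in $q$, with $W_1=h$ and $W_2=H$. If $\delta=0$, then $W_q=H=1$.

\begin{theorem}\label{t.2}
Let $1\le q\le\infty$, $f\in L^1(W_q)$ and $A=\int_\Rd f(y)h(y)\ud y$. Then
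\begin{equation}\label{e.as}
\lim_{t\to\infty}t^{\frac{d-2\delta}{\alpha}(1-\frac1q)}\,\|\tP_tf-A\Psi_t\|_{q,h}=0 .
\end{equation}
In particular, \eqref{e.as} holds for every $f\in L^1(H)$ if $q\le2$ or $\delta=0$.
\end{theorem}

In \cite[Theorem~1.2]{BJKP}, \eqref{e.as} is asserted for all $f\in L^1(H)$ and $1\le q<\infty$. (We always refer to the arXiv version of \cite{BJKP} from March 2022.) Theorem~\ref{t.2} contains this assertion except when $q>2$ and $\delta>0$. In that range the assertion is false, and the growth exponent $\delta(1-2/q)$ of $W_q$ cannot be lowered.

\begin{proposition}\label{p.ex}
Let $\delta>0$ and $2<q\le\infty$. There is a bounded nonnegative $f\in L^1(H)$ such that $\int_\Rd f(y)(1+|y|)^\beta\ud y<\infty$ for all $\beta<\delta(1-2/q)$, but
\[
\|\tP_tf-A\Psi_t\|_{q,h}=\infty\qquad\text{for all } t>0,\ A\in\mathbb R.
\]
\end{proposition}

One can also keep all the data $f\in L^1(H)$ and all $q$ by changing the norm, see Theorem~\ref{t.H}.

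Section~\ref{s.pre} lists what we use about $\tp$. Theorem~\ref{t.1} is proved in Section~\ref{s.origin}, and the large-time results in Section~\ref{s.large}. No result of \cite{BJKP} enters the proofs. We do not discuss the potential $\int_0^\infty\Psi_t\ud t$, which is computed in \cite[Section~6]{BJKP}.

\subsection{Motivation and methods}
For $\alpha=2$, the heat equation with Hardy potential was studied by Baras and Goldstein \cite{BG}, and its self-similar asymptotics by V\'azquez and Zuazua \cite{VZ} and Pilarczyk \cite{P}. There the self-similar solution is explicit. For $\alpha<2$ it has to be constructed.

The construction in \cite{BJKP} passes to an Ornstein-Uhlenbeck semigroup. A stationary density is found by a theorem of Komorowski \cite{K} and shown to be unique. Convergence to it in $L^1$ is taken from Kulik and Scheutzow \cite{KS}, and is then improved to pointwise convergence. The large-time theorem needs, in addition, a hypercontractive estimate and an approximation of the data. Bogdan, Knosalla, Le\.zaj and Pilarczyk \cite{BKLP} adapted this scheme to cones, with the Schauder-Tychonoff theorem in place of \cite{K}, and Le\.zaj \cite{L} extended it to non-symmetric processes. We know of no simpler argument in the literature.

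We need no auxiliary semigroup, fixed point, compactness or ergodic theorem. By the Chapman-Kolmogorov equation, a quotient of two heat kernels at time $2t$ is an average of the same quotient at time $t$. All these averages have a common part, so the oscillation of the quotient drops by a fixed factor. After scaling, this is the Cauchy criterion for the limit in Theorem~\ref{t.1}. Since the convergence is uniform in relative error, Theorem~\ref{t.2} then follows from Minkowski's inequality and dominated convergence.

The underlying ideas are classical. The contraction step is Doeblin's argument for Markov chains. Contraction of the oscillation of quotients by positive kernels goes back to Birkhoff \cite{Bi} and Hopf \cite{Ho}. The closest general versions known to us are the Doeblin conditions for renormalized semigroups of Champagnat and Villemonais \cite{CV} and Bansaye, Cloez and Gabriel \cite{BCG}. Reduction of oscillation over successive scales is the usual way to H\"older continuity, see Fabes and Stroock \cite{FS} for heat kernels and Bogdan \cite{Bo} for quotients of $\alpha$-harmonic functions. Reading large-time asymptotics off the representation formula is also standard, see V\'azquez \cite{V} for $\kappa=0$. Our contribution is to notice that the known estimates of $\tp$ give a Doeblin condition which is uniform in the scale and in the terminal point.

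\subsection{General conventions}
All functions are Borel. Constants depend only on $d,\alpha,\delta$ and, in Section~\ref{s.large}, on $q$, unless indicated otherwise. The constant $C$ may vary between occurrences, and $f\approx g$ means $C^{-1}g\le f\le Cg$. We write $L^q(w):=L^q(\Rd,w(x)\ud x)$, $\Rdz:=\Rd\setminus\{0\}$ and $B_r:=\{x:0<|x|\le r\}$. For a bounded function $w$ on $\Rdz$, $\osc w:=\sup w-\inf w$.

\section{Preliminaries}\label{s.pre}

\subsection{Schr\"odinger perturbation by Hardy potential}
Let $p$ be the heat kernel of $\Delta^{\alpha/2}$. The kernel $\tp$ is defined as $\sum_{n\ge0}p^{(n)}$, where $p^{(0)}=p$ and
\[
p^{(n)}(t,x,y)=\int_0^t\!\int_\Rd p(s,x,z)\,\kappa|z|^{-\alpha}\,p^{(n-1)}(t-s,z,y)\ud z\ud s .
\]
We rely on the following results of Bogdan, Grzywny, Jakubowski and Pilarczyk \cite[Theorems~1.1 and~3.1, Section~2]{BGJP}, which are also the starting point of \cite{BJKP}. On $(0,\infty)\times\Rdz\times\Rdz$ the kernel $\tp$ is jointly continuous, is symmetric in $x,y$, and satisfies the Chapman-Kolmogorov equations. Moreover,
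\begin{gather*}
\tP_th=h,\qquad \tp(t,x,y)=t^{-d/\alpha}\,\tp(1,t^{-1/\alpha}x,t^{-1/\alpha}y),\\
\tp(1,x,y)\approx H(x)H(y)(1+|x-y|)^{-d-\alpha}.
\end{gather*}
For $\delta=0$ we have $\tp=p$, and these facts are classical and valid on all of $\Rd$. For $\delta>0$ we have $\tp(t,0,y)\ge p^{(1)}(t,0,y)=\infty$, because the inner integral defining $p^{(1)}(t,0,y)$ is at least $c(t,y)/s$ for $s<t/2$.

\subsection{Doob's conditioning}
As in \cite{BJKP}, we divide $\tp$ by $h$ in both variables. Let
\[
\rho_t(x,y):=\frac{\tp(t,x,y)}{h(x)h(y)},\qquad m(\!\ud x):=h^2(x)\ud x,\qquad D:=d-2\delta>0 .
\]
Then $m(B_r)=m(B_1)r^D<\infty$. The kernel $\rho$ is symmetric and continuous, and for $s,t>0$ and $x,y\in\Rdz$ the above facts become
\begin{align}
&\int\rho_t(x,y)\,m(\!\ud y)=1,\label{e.mass}\\
&\int\rho_s(x,z)\rho_t(z,y)\,m(\!\ud z)=\rho_{s+t}(x,y),\label{e.CK}\\
&\rho_t(x,y)=t^{-D/\alpha}\rho_1(t^{-1/\alpha}x,t^{-1/\alpha}y),\label{e.sc}\\
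&\rho_1(x,y)\approx(1+|x|)^\delta(1+|y|)^\delta(1+|x-y|)^{-d-\alpha}.\label{e.est}
\end{align}
If $|x|\le1$, then $1+|x-y|\approx1+|y|$. Hence \eqref{e.sc} and \eqref{e.est} give
\begin{equation}\label{e.G}
\rho_t(x,y)\approx G_t(y):=t^{-D/\alpha}\big(1+t^{-1/\alpha}|y|\big)^{\delta-d-\alpha},\qquad x\in B_{t^{1/\alpha}},\quad y\in\Rdz .
\end{equation}
The function $G_t$ is bounded, it is $m$-integrable by \eqref{e.mass}, and $G_{2t}\approx G_t$.

\section{Limiting behaviour at the origin}\label{s.origin}

We prove the following stronger form of Theorem~\ref{t.1}, which contains \cite[Theorem~3.1]{BJKP}.

\begin{theorem}\label{t.rho}
The kernel $\rho$ extends to a symmetric continuous function on $(0,\infty)\times\Rd\times\Rd$, which satisfies \eqref{e.mass}--\eqref{e.est} for all $x,y\in\Rd$. There are $C,\gamma>0$ such that
\begin{equation}\label{e.hol}
|\rho_1(x,y)-\rho_1(0,y)|\le C|x|^\gamma\rho_1(0,y),\qquad |x|\le1,\quad y\in\Rd .
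\end{equation}
\end{theorem}

\subsection{Reduction of oscillation}
The next lemma is the only substantial step of the paper.

\begin{lemma}\label{l.key}
There are $C,\gamma>0$ such that
\begin{equation}\label{e.key}
\left|\frac{\rho_1(x',y)}{\rho_1(x,y)}-1\right|\le Cr^\gamma,\qquad 0<r\le1,\quad x,x'\in B_r,\quad y\in\Rdz .
\end{equation}
\end{lemma}

\begin{proof}
Fix $x,x'\in B_1$. For $t\ge1$ let
\[
w_t(y):=\frac{\rho_t(x',y)}{\rho_t(x,y)},\qquad y\in\Rdz .
\]
By \eqref{e.G}, $0<w_t\le C$. By \eqref{e.CK},
\[
w_{2t}(y)=\int w_t\,k_y\ud m,\qquad\text{where}\quad k_y(z):=\frac{\rho_t(x,z)\rho_t(z,y)}{\rho_{2t}(x,y)}\quad\text{and}\quad\int k_y\ud m=1 .
\]
Let $B=B_{t^{1/\alpha}}$. If $z\in B$, then \eqref{e.G} applies to all three factors of $k_y(z)$, so
\[
k_y(z)\approx G_t(z)\,\frac{G_t(y)}{G_{2t}(y)}\approx t^{-D/\alpha}\approx\frac1{m(B)} .
\]
Thus $k_y\ge\ve\indyk_B/m(B)$, with $\ve\in(0,1)$ independent of $t,x,y$. In the decomposition
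\[
w_{2t}(y)=\frac{\ve}{m(B)}\int_Bw_t\ud m+\int w_t\Big(k_y-\frac{\ve\indyk_B}{m(B)}\Big)\ud m,
\]
the first term does not depend on $y$. The second is the integral of $w_t$ against a nonnegative measure of mass $1-\ve$, so it lies between $(1-\ve)\inf w_t$ and $(1-\ve)\sup w_t$. Therefore
\[
\osc w_{2t}\le(1-\ve)\osc w_t .
\]
Define $\gamma>0$ by $2^{-\gamma/\alpha}=1-\ve$. Writing $t=2^ns$ with $1\le s<2$ and iterating, we get $\osc w_t\le Ct^{-\gamma/\alpha}$. By \eqref{e.mass}, $w_t$ has mean $1$ under the probability measure $\rho_t(x,y)m(\!\ud y)$, hence
\[
|w_t-1|\le\osc w_t\le Ct^{-\gamma/\alpha}.
\]
For $t=r^{-\alpha}$, \eqref{e.sc} gives $w_t(y/r)=\rho_1(rx',y)/\rho_1(rx,y)$, and \eqref{e.key} follows.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{t.rho}]
By \eqref{e.G}, $\rho_1$ is bounded on $B_1\times\Rdz$. So \eqref{e.key} and the Cauchy criterion show that $\rho_1(x,\cdot)$ converges uniformly as $x\to0$. The limit $\vf$ is continuous on $\Rdz$, and $\vf\approx G_1$. Taking $r=|x'|$ and letting $x\to0$ in \eqref{e.key}, we obtain
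\begin{equation}\label{e.phi}
|\rho_1(x',y)-\vf(y)|\le C|x'|^\gamma\vf(y),\qquad x'\in B_1,\quad y\in\Rdz .
\end{equation}
Letting instead $y\to0$ in \eqref{e.key} and using symmetry, we get $|\vf(x')/\vf(x)-1|\le Cr^\gamma$ for $x,x'\in B_r$. Hence $\vf$ extends continuously to $\Rd$.

Put $\rho_1(0,y)=\rho_1(y,0):=\vf(y)$ for $y\in\Rd$. Then \eqref{e.phi} and its limit as $y\to0$ give \eqref{e.hol}. By \eqref{e.hol} and the continuity of $\vf$, the function $\rho_1$ is continuous at each point $(0,y)$, and by symmetry at each point $(x,0)$. We extend $\rho_t$ by \eqref{e.sc}. Then \eqref{e.est} persists by continuity. Finally, \eqref{e.mass} and \eqref{e.CK} persist by dominated convergence, with the majorants supplied by \eqref{e.G}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.1}]
For $x\neq0$ we have $\tp(t,x,y)/h(y)=h(x)\rho_t(x,y)$, so
\[
\Psi_t(x)=h(x)\rho_t(x,0),
\]
and \eqref{e.rate} follows from \eqref{e.hol}, symmetry and \eqref{e.sc}. At $x=0$ the limit is $p(t,0,0)$ if $\delta=0$. It is $\infty$ if $\delta>0$, since then $\tp(t,0,\cdot)=\infty$.
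\end{proof}

With one variable at the origin, \eqref{e.mass}--\eqref{e.sc} say that $\Psi$ is a normalized self-similar solution: for $s,t>0$,
\begin{equation}\label{e.Psi}
\int_\Rd\Psi_t(x)h(x)\ud x=1,\qquad \tP_s\Psi_t=\Psi_{s+t},\qquad \Psi_t(x)=t^{\frac{\delta-d}\alpha}\Psi_1(t^{-1/\alpha}x).
\end{equation}

\section{Asymptotic behaviour for large time}\label{s.large}

\subsection{Convergence}
Fix $q\in[1,\infty]$ and let
\[
\theta:=2\delta(1-1/q),\qquad \Phi(y):=\|\rho_1(\cdot,y)-\rho_1(\cdot,0)\|_{L^q(m)} .
\]

\begin{lemma}\label{l.Phi}
We have $\Phi(y)\le C|y|^\gamma$ for $|y|\le1$, and $\Phi(y)\le C|y|^\theta$ for $|y|>1$.
\end{lemma}

\begin{proof}
Since $1+|x|\le(1+|y|)(1+|x-y|)$ and $\delta<d+\alpha$, \eqref{e.est} yields
\begin{equation}\label{e.sup}
\rho_1(x,y)\le C(1+|y|)^{2\delta},\qquad x,y\in\Rd .
\end{equation}
Together with \eqref{e.mass} and symmetry, this gives
\begin{equation}\label{e.Lq}
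\|\rho_1(\cdot,y)\|_{L^q(m)}\le\|\rho_1(\cdot,y)\|_{L^\infty(m)}^{1-1/q}\le C(1+|y|)^\theta .
\end{equation}
The second bound of the lemma now follows from the triangle inequality. The first follows from \eqref{e.hol}, symmetry, and \eqref{e.Lq} with $y=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.2}]
For $x\ne0$,
\begin{equation}\label{e.repr}
\frac{\tP_tf(x)-A\Psi_t(x)}{h(x)}=\int_\Rd\big(\rho_t(x,y)-\rho_t(x,0)\big)f(y)h(y)\ud y .
\end{equation}
The integral converges absolutely, because $f\in L^1(h)$ and $\rho_t(x,\cdot)$ is bounded, see \eqref{e.sup}. By \eqref{e.sc} and a change of variables,
\[
\|\rho_t(\cdot,y)-\rho_t(\cdot,0)\|_{L^q(m)}=t^{-\frac D\alpha(1-\frac1q)}\,\Phi(t^{-1/\alpha}y).
\]
Minkowski's integral inequality then gives
\begin{equation}\label{e.Mink}
t^{\frac D\alpha(1-\frac1q)}\|\tP_tf-A\Psi_t\|_{q,h}\le\int_\Rd\Phi(t^{-1/\alpha}y)\,|f(y)|\,h(y)\ud y .
\end{equation}
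By Lemma~\ref{l.Phi}, the integrand tends to $0$ as $t\to\infty$, and for $t\ge1$ it is at most $C|f|W_q$. Dominated convergence gives \eqref{e.as}. The last assertion holds because $W_q\le H$ if $q\le2$ or $\delta=0$.
\end{proof}

\begin{remark}
If $\delta>0$, $q\le2$ and $f\in L^1(H)$, then there is even a rate. Let $\eta=\gamma\wedge\delta$. Since $\theta\le\delta$, Lemma~\ref{l.Phi} gives $\Phi(y)\le C(|y|^\eta+|y|^\delta)$. So for $t\ge1$ the right-hand side of \eqref{e.Mink} is at most $Ct^{-\eta/\alpha}\|f\|_{L^1(H)}$. Accordingly, the slowly converging example of \cite[Proposition~5.8]{BJKP} should be read with $L^1(h)$ in place of $L^1(H)$. Its datum $\sum_n2^{-n}\Psi_{t_n}$ need not be integrable, as $\int\Psi_t(x)\ud x=t^{\delta/\alpha}\int\Psi_1(x)\ud x$.
\end{remark}

\subsection{The range $q>2$}

\begin{proof}[Proof of Proposition~\ref{p.ex}]
Let $\sigma=\delta(1-2/q)>0$, so that $\|g\|_{q,h}$ is the norm of $|x|^\sigma g(x)$ in $L^q(\Rd,\ud x)$. Let $U_n$ be a ball of radius $1$ whose center has norm $4^n$, and put
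\[
f=\sum_{n=1}^\infty n\,4^{-n\sigma}\,\indyk_{U_n}.
\]
The balls are disjoint, and on $U_n$ we have $H=1$ and $|x|\approx4^n$. Hence $f$ is bounded, and
\[
\int_\Rd f(y)(1+|y|)^\beta\ud y\le c(\beta)\sum_{n=1}^\infty n\,4^{n(\beta-\sigma)}<\infty,\qquad\beta<\sigma .
\]
Taking $\beta=0$ we see that $f\in L^1(H)$.

Fix $t>0$. On $U_n\times U_n$ the kernel $\tp(t,\cdot,\cdot)\ge p(t,\cdot,\cdot)$ has a positive lower bound independent of $n$. Therefore $|x|^\sigma\tP_tf(x)\ge c(t)\,n$ on $U_n$, with $c(t)>0$, and so $\|\tP_tf\|_{q,h}=\infty$. On the other hand, $\|\Psi_t\|_{q,h}=\|\rho_t(\cdot,0)\|_{L^q(m)}<\infty$ by \eqref{e.sc} and \eqref{e.Lq}.
\end{proof}

\begin{remark}
The same $f$ disproves the hypercontractive estimate \cite[Theorem~4.6]{BJKP} for $q>2$ and $\delta>0$. Its proof bounds $\int p(1,x,y)^qh^{2-q}(x)\ud x$ uniformly in $y$ by a rearrangement inequality. This requires $h^{2-q}$ to be radially nonincreasing, which for $\delta>0$ means $q\le2$.
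\end{remark}

The failure comes from the region $|x|>t^{1/\alpha}$, and it disappears if the weight is made constant there. Let $H_t(x):=H(t^{-1/\alpha}x)$ and $\|g\|_{q,H_t}:=\|g/H_t\|_{L^q(H_t^2)}$. The following statement was announced without proof in \cite[Remark~5.3]{BJKP}. For $\alpha=2$ it is due to Pilarczyk \cite{P}.

\begin{theorem}\label{t.H}
If $1\le q\le\infty$, $f\in L^1(H)$ and $A=\int_\Rd f(y)h(y)\ud y$, then
\[
\lim_{t\to\infty}t^{\frac d\alpha(1-\frac1q)-\frac\delta\alpha}\,\|\tP_tf-A\Psi_t\|_{q,H_t}=0 .
\]
\end{theorem}

\begin{proof}
Let $\Phi^*(y):=\|h\,(\rho_1(\cdot,y)-\rho_1(\cdot,0))\|_{q,H_1}$. By \eqref{e.sc},
\[
h(x)\rho_t(x,y)=t^{\frac{\delta-d}\alpha}h(t^{-1/\alpha}x)\rho_1(t^{-1/\alpha}x,t^{-1/\alpha}y),
\]
and a change of variables gives $\|g(t^{-1/\alpha}\cdot)\|_{q,H_t}=t^{d/(\alpha q)}\|g\|_{q,H_1}$. So \eqref{e.repr} and Minkowski's inequality yield
\[
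t^{\frac d\alpha(1-\frac1q)-\frac\delta\alpha}\|\tP_tf-A\Psi_t\|_{q,H_t}\le\int_\Rd\Phi^*(t^{-1/\alpha}y)\,|f(y)|\,h(y)\ud y .
\]
By \eqref{e.est},
\[
h(x)\rho_1(x,y)/H(x)\approx(1+|y|)^\delta(1+|x-y|)^{-d-\alpha},\qquad x\ne0.
\]
Since $H^2\le1+h^2\indyk_{B_1}$ on $\Rdz$ and $m(B_1)<\infty$, we get $\|h\rho_1(\cdot,y)\|_{q,H_1}\le C(1+|y|)^\delta$. Thus $\Phi^*(y)\le C|y|^\delta$ for $|y|>1$, and, by \eqref{e.hol}, $\Phi^*(y)\le C|y|^\gamma$ for $|y|\le1$. The last integrand therefore tends to $0$, and it is at most $C|f|H$ for $t\ge1$. We conclude by dominated convergence.
\end{proof}

\end{document}
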